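\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Exact Dynamics of Waves in an Open Disordered Waveguide\\
with Broken Time-Reversal Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the average transmission and reflection of a pulse by a quasi-1D
disordered waveguide of any length, with broken time-reversal symmetry and
with no restriction to times below the Heisenberg time. The coupled
transfer-matrix equations of the supersymmetric $\sigma$-model are shown to
separate exactly, at finite frequency, into two one-dimensional Dirac
equations. We prove that the separated solutions are complete and calculate
their norms. This gives an exact series for the Laplace transform of the
transmitted pulse, from which we extract the pulse front and the log-normal
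tail with its prefactor.
\end{abstract}

\maketitle

Interference turns the diffusion of waves in a long disordered waveguide into
localization \cite{anderson}. The crossover is governed by the classical
conductance $g_0=\xi/L$. Here $L$ is the sample length and
$\xi=2\pi\varrho D_B$ is the localization length, with $\varrho$ the density of
states per unit length and $D_B$ the classical diffusion constant. Stationary
transport is well understood, and the average conductance is known exactly for
every $g_0$ \cite{zirn,carlo}. A pulse probes another scale, the Heisenberg time
$t_H=\xi L/D_B$, after which individual modes are resolved. Microwave experiments
have followed the transmitted pulse on both sides of $t_H$
\cite{chabanov,zhang}.

Each existing theory covers a part of this dynamics. Skipetrov and van Tiggelen
\cite{svt} calculated transmission and reflection from a self-consistent
diffusion equation. Their theory is approximate, needs time-reversal symmetry,
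and stops at $t_H$. Random matrix theory gives the reflection from a
semi-infinite guide \cite{titov}. In transmission it has been worked out for
absorption, which is an imaginary frequency, when the absorption length is much
shorter than $\xi$ \cite{brouwer}. Supersymmetric theory yields the stationary
local diffusion constant \cite{tian} and, with logarithmic accuracy, a
log-normal decay for $t\gg t_H$ \cite{muz,mirlin}.

The quantity that contains all these regimes is the Laplace transform of the
average transmitted flux $I_T(t)$, summed over incident channels,
\begin{equation}
T(\kappa)=\int_0^\infty \dd t\, I_T(t)\,e^{-\kappa t/t_\xi},
\qquad t_\xi=\frac{\xi^2}{2D_B},
\label{def}
\end{equation}
with its analog $R(\kappa)$ in reflection. The frequency is
$\Omega=i\kappa/t_\xi$. For $\kappa>0$, $T$ is the average transmission at
absorption rate $\kappa/t_\xi$. These values fix $I_T(t)$ at every time: by
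Post's formula \cite{widder}, $t_\xi I_T(t)$ is the limit for $n\to\infty$ of
$(-1)^n\kappa^{n+1}T^{(n)}(\kappa)/n!$ at $\kappa=nt_\xi/t$.

Efetov and Larkin \cite{el} reduced the quasi-1D problem to transfer-matrix
equations and solved them at low frequency. At arbitrary frequency, progress has
concerned the scalar, or radial, sector of these equations. Its zero mode is
known exactly \cite{so,ko} and gives all local correlations in an infinite
guide, including the return probability \cite{ko}. In the unitary class its
excited states are products of spheroidal functions \cite{ios}. Transport of
energy from one point to another involves a different sector. It obeys two
coupled partial differential equations which, to our knowledge, have not been
solved at arbitrary frequency.

In this Letter we solve them for the unitary class, that is, for broken
time-reversal symmetry. The main results are the separation of variables in
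Eqs.~(\ref{M})--(\ref{v}) and the series~(\ref{main}). They are exact within the
$\sigma$-model for all $L/\xi$ and all $\kappa>0$.

We consider a guide with $N\gg1$ channels, much longer than the mean free path
$\ell$, and put $s=L/\xi$. We take the following standard formulation as our
starting point \cite{el,ios}. The supermatrix $Q$ has two radial coordinates,
$x\ge1$ and $-1\le y\le1$. The origin $Q=\Lambda$ is the corner $x=y=1$. With
\[
r=x-y,\qquad p_x=x^2-1,\qquad p_y=y^2-1,
\]
the radial metric is $\dd x^2/p_x-\dd y^2/p_y$ and the measure is
$\dd x\,\dd y/r^2$. Functions of $Q$ are propagated along the guide by
$e^{-sH}$, where $H=-\Delta+\kappa r$ and $\Delta$ is the Laplace operator. We
write $H_0$ for the restriction of $H$ to radial functions. A lead with channel
transparencies $\Gamma_c$ contributes the factor \cite{bf,kurilov}
\begin{equation}
\Phi=\prod_{c=1}^N\frac{\gamma_c+y}{\gamma_c+x},\qquad
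\gamma_c=\frac{2}{\Gamma_c}-1 .
\label{lead}
\end{equation}
The transmission is the mixed second derivative of the partition function with
respect to rotations of $\Lambda$ in the two leads \cite{zirn,bf,rejaei}. The
second derivative in a single lead gives the flux $N-R$ that does not return.

A rotation replaces $\Phi$ by $X\cdot \dd\Phi$, where $X$ is the Killing field
of a generator that anticommutes with $\Lambda$. We therefore need $H$ on
functions $X\cdot v$, with $v$ a radial one-form. A Killing field obeys
$\nabla^2X=-\mathrm{Ric}\,X$, so the Bochner formula gives
\[
-\Delta(X\cdot v)=X\cdot(\dd\dd^\dagger+\dd^\dagger\dd)v
-2\nabla^iX^k\,\nabla_iv_k .
\]
The last term vanishes. Since $\nabla X$ is antisymmetric, this term contains
only $\dd v$, whose single component is in the radial plane. That plane is flat
and totally geodesic. The projection of $X$ on it is thus a Killing field with
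zero derivative at $\Lambda$, which is a constant translation. Hence $H$ acts on
$v$ as the Hodge Laplacian plus $\kappa r$. We call this operator $H_1$.

Write one-forms as $v=r(a\,\dd x-b\,\dd y)$, functions as $r\phi$, and two-forms
as $r\chi\,\dd x\wedge\dd y$. Their norms are
\[
\|v\|^2=\int\dd x\,\dd y\,(p_xa^2-p_yb^2),\qquad
\|(\phi,\chi)\|^2=\int\dd x\,\dd y\,(\phi^2-p_xp_y\chi^2).
\]
With $\partial^\pm=\partial\pm1/r$ we have $H_1=\cD\cD^\dagger+\kappa r$, where
\begin{align}
\cD(\phi,\chi)&=\big(\partial_x^+\phi-\partial_y^+(p_y\chi),\;
-\partial_y^-\phi+\partial_x^-(p_x\chi)\big),\nonumber\\
\cD^\dagger(a,b)&=-\big(\partial_x^-(p_xa)+\partial_y^+(p_yb),\;
\partial_y^-a+\partial_x^+b\big).
\label{D}
\end{align}
The integration over the angles of $Q$ produces the scalar product of one-forms,
so that
\begin{equation}
T=\langle\dd\Phi,e^{-sH_1}\dd\Phi\rangle,\qquad
N-R=\langle\dd\Phi,\dd\,e^{-sH_0}\Phi\rangle .
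\label{TR}
\end{equation}
A common numerical factor, independent of $s$ and $\kappa$, has been set to one.
We verify below that this is the value required by Ohm's law. For $\kappa>0$ the
potential is confining, and $H_1$ is self-adjoint with a discrete positive
spectrum.

The first component of the eigenvalue equation $H_1v=Ev$ reads
\[
-\partial_x^2(p_xa)+\partial_y(p_y\partial_ya)
-\frac{2}{r^2}\big[(xy-1)a-p_yb\big]+\kappa ra=Ea .
\]
The $1/r^2$ term couples both the components and the coordinates. We remove it
by passing to first-order equations. Put $\mu=\kappa/E$ and define a Dirac
operator in one variable $\lambda$, with $p=\lambda^2-1$:
\begin{equation}
M(E)\begin{pmatrix}A\\B\end{pmatrix}=
\begin{pmatrix}
(pB)'+\tfrac12(E-1)A+\mu\,(pB-\lambda A)\\[3pt]
A'-\tfrac12(E-1)B-\mu\,(A-\lambda B)
\end{pmatrix}.
\label{M}
\end{equation}
In $M(-E)$ the sign of $\mu$ is reversed too. Consider the two ordinary
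differential problems
\begin{equation}
M(-E)\begin{pmatrix}A\\B\end{pmatrix}
=\eta\begin{pmatrix}A\\B\end{pmatrix}\quad(x\ge1),\qquad
M(E)\begin{pmatrix}\tilde A\\\tilde B\end{pmatrix}
=\eta\begin{pmatrix}\tilde A\\\tilde B\end{pmatrix}\quad(|y|\le1).
\label{sep}
\end{equation}
The solutions must be regular at $x=1$ and $y=\pm1$ and must decay as
$x\to\infty$. We normalize them by $A(1)=\tilde A(1)=1$. These conditions select
a discrete set of pairs $(E,\eta)$ with $E>0$. We claim that \emph{the one-forms}
\begin{equation}
a=-B\tilde A+\frac{A\tilde A-p_yB\tilde B}{r},\qquad
b=A\tilde B+\frac{A\tilde A-p_xB\tilde B}{r},
\label{v}
\end{equation}
\emph{one for each pair, are a complete orthogonal set of eigenfunctions of
$H_1$, with eigenvalues $E$.} We were led to look for such a form by the
separation of the Dirac and Maxwell equations in rotating black-hole geometries
\cite{kerr}.

To prove the claim, write $H_1v=Ev$ as
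\begin{equation}
\cD^\dagger v=E\,(\phi,\chi),\qquad \cD(\phi,\chi)=(1-\mu r)\,v .
\label{first}
\end{equation}
Trade the four unknowns for a $2\times2$ array $\Psi$ by the invertible
substitution
\begin{equation}
\Psi_{11}=\phi,\qquad \Psi_{22}=\chi,\qquad
\Psi_{21}=\frac{\phi-p_y\chi}{r}-a,\qquad
\Psi_{12}=b-\frac{\phi-p_x\chi}{r}.
\label{subst}
\end{equation}
Let $Z=[M_x(-E)-M_y(E)]\Psi$, where $M_x$ acts on $x$ and the first index, and
$M_y$ on $y$ and the second. Equations~(\ref{M}) and~(\ref{subst}) give
\begin{align*}
Z_{11}&=\partial_x(p_x\Psi_{21})-\partial_y(p_y\Psi_{12})-E\phi+\mu(p_xa-p_yb),\\
Z_{22}&=\partial_x\Psi_{12}-\partial_y\Psi_{21}+E\chi+\mu(b-a),\\
Z_{21}&=\partial_x\phi-\partial_y(p_y\chi)+\Psi_{21}+\mu ra,\\
Z_{12}&=\partial_x(p_x\chi)-\partial_y\phi-\Psi_{12}+\mu rb .
\end{align*}
Inserting Eq.~(\ref{subst}) in Eq.~(\ref{D}) and using $p_x-p_y=r(x+y)$, we find
for arbitrary $\Psi$
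\begin{align}
\cD(\phi,\chi)-(1-\mu r)v&=(Z_{21},\,Z_{12}),\nonumber\\
\cD^\dagger v-E(\phi,\chi)&=
\Big(Z_{11}-\frac{p_xZ_{21}-p_yZ_{12}}{r},\;
-Z_{22}-\frac{Z_{21}-Z_{12}}{r}\Big).
\label{ident}
\end{align}
The eigenvalue equation is therefore equivalent to
\begin{equation}
M_x(-E)\,\Psi=M_y(E)\,\Psi ,
\label{MM}
\end{equation}
in which $1/r$ no longer appears. The product of the two solutions~(\ref{sep})
solves Eq.~(\ref{MM}) and gives Eq.~(\ref{v}). Its coefficients $ra$ and $rb$
are analytic up to the boundary and both equal one at the corner. It is thus an
admissible eigenfunction.

For completeness, take any eigenfunction of $H_1$. Both $\|v\|$ and
$\|(\phi,\chi)\|$ are finite. The operator $M_y(E)$ is symmetric for the norm
$\int\dd y\,(\tilde A^2-p_y\tilde B^2)$. At each point $\lambda=\pm1$ the
equation $M\psi=\eta\psi$ has one regular solution, with $A\ne0$. All others
have $pB\to\mathrm{const}\neq0$ and are not normalizable, so no boundary terms
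arise at $y=\pm1$. The derivative part of $M_y$ has a complete set of
eigenvectors built from the Legendre polynomials $\mathrm P_l$ and
$\mathrm P_l'$, with eigenvalues $\pm\sqrt{l(l+1)}$. The rest of $M_y$ is
bounded. Hence $M_y(E)$ has a complete discrete set of regular eigenvectors.

Expand $\Psi$ in this set at fixed $x>1$. By Eq.~(\ref{MM}), each coefficient
$(A,B)$ solves the first equation~(\ref{sep}). At large $x$ the combination
$U=xB-A$ obeys $(x^2U')'\simeq\kappa xU$, so solutions vary as
$\exp(\pm2\sqrt{\kappa x})$ up to powers. Finite norms exclude the growing one.
Near $x=1$ we have $B=\int\dd y\,(\Psi_{21}\tilde A-p_y\chi\tilde B)$, up to
normalization. The Schwarz inequality and Eq.~(\ref{subst}) then give
\[
p_xB^2\le \mathrm{const}\times|\ln(x-1)|
\int\dd y\,(p_xa^2+\phi^2-p_xp_y\chi^2).
\]
Thus $p_xB^2/|\ln(x-1)|$ is integrable. This excludes the singular solution, for
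which $p_xB^2\sim1/(x-1)$. Every term of the expansion is therefore of the
form~(\ref{v}).

The norms reduce to one-dimensional integrals. Equation~(\ref{first}) implies
$\|v\|^2=E\|(\phi,\chi)\|^2+\mu\langle v,rv\rangle$. Define $n=A^2-pB^2$,
$m=A^2+pB^2$ and $c=pAB$, and likewise with tildes. From Eq.~(\ref{v}),
\[
\phi^2-p_xp_y\chi^2=\tfrac12(m\tilde n+n\tilde m),\qquad
r(p_xa^2-p_yb^2)=(xm-2c)\,\tilde n+n\,(y\tilde m-2\tilde c).
\]
It follows that
\begin{equation}
\|v\|^2=\mathcal N\tilde{\mathcal W}+\mathcal W\tilde{\mathcal N},\qquad
\mathcal N=\int n\,\dd\lambda,\qquad
\mathcal W=\int\Big[\Big(\frac E2+\mu\lambda\Big)m-2\mu c\Big]\dd\lambda ,
\label{norm}
\end{equation}
with the same $E$ and $\mu$ in both factors. For two solutions with equal $E$
and different $\eta$, the bilinear versions of $\mathcal N$ and
$\tilde{\mathcal N}$ vanish, because $M$ is symmetric with respect to them. These
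solutions are orthogonal, and the claim is proved.

It remains to project the leads on this basis. Let $F$ be a radial function
with $F(1,1)=1$, and let $v$ have $ra=rb=1$ at the corner. Integrate
$\langle\dd F,v\rangle$ by parts in the region $r>\epsilon$. The segment
$r=\epsilon$ contributes $-\int\dd y\,(p_xa-p_yb)/r\to-2$, so that
\begin{equation}
\langle\dd F,v\rangle=-2+\int\dd x\,\dd y\,\frac Fr\,(\cD^\dagger v)_1 .
\label{parts}
\end{equation}
For an eigenfunction this equals $-O[F]$, where
$O[F]=2-E\int\dd x\,\dd y\,FA\tilde A/r$. Equation~(\ref{TR}) becomes
$T=\sum O[\Phi]^2e^{-sE}/\|v\|^2$, which holds for any amount of internal
reflection. For ideal leads and $N\to\infty$, $\Phi$ shrinks to the corner and
$O[\Phi]\to2$. We arrive at
\begin{equation}
\boxed{\;T(\kappa)=\sum_{(E,\eta)}
\frac{4\,e^{-EL/\xi}}{\mathcal N\tilde{\mathcal W}+\mathcal W\tilde{\mathcal N}}\;}
\label{main}
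\end{equation}
All terms are positive, and the length enters only through the exponent.

The stationary limit provides a check. For $\kappa\to0$ the solutions
of Eq.~(\ref{sep}) are $\tilde A=\mathrm P_{j-1/2}(y)$, with
$j=\frac12,\frac32,\dots$, and $A=\mathrm P_{\nu-1/2}(x)$, with $\nu=ik$ and
$E=j^2-\nu^2$. The quantity $w=\eta-E/2$ takes the two values $w_\pm$ that solve
$w^2+Ew+E/2=j^2$. Put $q_\pm=\nu^2+\frac14-w_\pm$. Then
$q_\pm\chi=\partial_x\partial_y\phi$ and $q_+q_-=(\nu^2-\frac14)(j^2-\frac14)$,
which gives
\[
\|v\|^2=\frac{E}{\rho_\pm}\int\dd x\,\dd y\,\phi^2,\qquad
\rho_\pm=\frac{q_\pm}{q_\pm-q_\mp}.
\]
For $j=\frac12$ only $w=-\frac12$ occurs, and the other root has zero weight.
Since $\rho_++\rho_-=1$, the Legendre and Mehler--Fock normalizations turn
Eq.~(\ref{main}) into
\begin{equation}
T(0)=\sum_j\int_0^\infty\dd k\,\frac{4jk\tanh\pi k}{j^2+k^2}\,e^{-s(j^2+k^2)} .
\label{static}
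\end{equation}
This is Zirnbauer's average conductance \cite{zirn}. It tends to $1/s$ for
$s\ll1$, which confirms the normalization of Eq.~(\ref{TR}).

We next extract the two ends of the transmitted pulse. Unlike Eq.~(\ref{main}),
the formulas (\ref{large})--(\ref{tail}) are asymptotic. They follow from
perturbation theory, matching and steepest descent, and we give no rigorous
error bounds for them.

Early times are controlled by the lowest eigenvalue $E_0$ at large $\kappa$. Put
$z=y-1$, $\tilde A=e^{\mu z}f$, $p_y\tilde B=e^{\mu z}h$,
$\beta=\eta-\frac12(E-1)+\mu$ and $\delta=E-2\mu$. The second
equation~(\ref{sep}) becomes
\[
h'+2\mu h=(\beta+\mu z)f,\qquad
f'=\frac{\beta+\delta-1-\mu z}{z(z+2)}\,h .
\]
Up to exponentially small terms, its boundary conditions require
$\int_{-\infty}^0\dd z\,(\beta+\mu z)fe^{2\mu z}=0$. The first
equation~(\ref{sep}) has the same form with
$(\mu,\delta,\beta)\to(-\mu,-\delta,\beta+\delta)$. At leading order $f=1$,
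$h=z/2$, $\beta=\frac12$ and $\delta=0$. One iteration gives
$f=1-(z+\mu z^2)/8$, and hence $\beta=\frac12-1/(32\mu)$ and
$\beta+\delta=\frac12+1/(32\mu)$. Since $E^2=2\kappa+E\delta$,
\begin{equation}
E_0^2=2\kappa+\tfrac18+O(1/\kappa).
\label{large}
\end{equation}
At leading order $\|v\|^2=2/E_0$, so the first term of Eq.~(\ref{main}) is
$2\sqrt{2\kappa}\,e^{-s\sqrt{2\kappa}}$, as in diffusion theory \cite{brouwer}.
For $L\gg\xi$ at fixed $t/t_H$, the Laplace inversion is dominated by a saddle
point, and the front of the pulse follows from $E_0$:
\begin{equation}
\ln\int_0^t\dd t'\,I_T(t')\simeq
-\max_{\kappa>0}\Big[sE_0(\kappa)-\frac{\kappa t}{t_\xi}\Big]
=-\frac{L^2}{4D_Bt}\Big(1+\frac{t^2}{2t_H^2}+\dots\Big).
\label{front}
\end{equation}
The middle expression applies at any $t/t_H$, and the last is its expansion for
$t\ll t_H$.

Late times are controlled by small $\kappa$. We use the matching and Poisson
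summation that Ref.~\cite{ios} developed for the scalar sector. For $x\gg1$,
Eq.~(\ref{sep}) reduces to
\[
EA=xU'+(w+\tfrac12)U,\qquad (x^2U')'=(\kappa x+\nu^2-\tfrac14)U,
\]
so that $U\propto x^{-1/2}\mathrm K_{2\nu}(2\sqrt{\kappa x})$. Matching the powers
$x^{-1/2\pm\nu}$ to those of $\mathrm P_{\nu-1/2}(x)$ gives the quantization rule
\begin{equation}
S_\pm\equiv\Big(\frac\kappa8\Big)^{2\nu}\,
\frac{\Gamma(-\nu)^2}{\Gamma(\nu)^2}\,\frac{w_\pm+\nu}{w_\pm-\nu}=1 .
\label{S}
\end{equation}
In particular $E_0\simeq\frac14+\pi^2/[\ln(8/\kappa)+2-2\gamma]^2$, where
$\gamma$ is Euler's constant. Poisson summation over the roots inserts the factor
$\sum_\pm\rho_\pm\sum_{n\in\mathbb Z}S_\pm^n$ into Eq.~(\ref{static}). The term
$n=0$ does not contribute at late times. The terms $n$ and $-n$ combine into an
integral of $S_\pm^n$ along the whole imaginary $\nu$ axis.

These integrals represent a contour integral of the resolvent of $H_1$, which is
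regular away from the positive $E$ axis. We can therefore move the contour to
large $\mathrm{Re}\,\nu$ before expanding in $\kappa$, and there $n=1$ dominates.
The quadratic equation for $w_\pm$ gives
\[
\sum_\pm\rho_\pm\frac{w_\pm+\nu}{w_\pm-\nu}=\frac{j^2+\nu^2-\nu}{j^2-\nu^2}.
\]
The inverse Laplace transform of $\kappa^{2\nu}$ is
$(t_\xi/t)^{2\nu}/[t\,\Gamma(-2\nu)]$. With the reflection formula for the
$\Gamma$ function we obtain
\begin{equation}
I_T(t)\simeq\frac{16\pi^2}{t}\sum_j j\,e^{-sj^2}\int\frac{\dd\nu}{2\pi i}\,
\frac{\nu^3\,\Gamma(1+2\nu)}{\Gamma(1+\nu)^4}\,
\frac{\nu^2-\nu+j^2}{(\nu^2-j^2)^2}\,
\Big(\frac{t_\xi}{8t}\Big)^{2\nu}e^{s\nu^2},
\label{mellin}
\end{equation}
where the contour crosses the real axis vertically at the saddle point. For
$t\to\infty$ at fixed $s$, Stirling's formula places this point at
$s\nu=\ln(4\nu t/t_\xi)$. Only $j\ll\nu$ matters, and the rational factor tends
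to $1/\nu^2$. With $u=s\nu$ and $t_H=2st_\xi$, the Gaussian integration gives
\begin{equation}
I_T(t)\simeq\frac{4\,\Theta(g_0)}{t\sqrt u}\,e^{-g_0u(u-2)},\qquad
\frac{e^u}{u}=\frac{8t}{t_H},\qquad
\Theta(g_0)=\sum_{j=1/2,\,3/2,\dots}j\,e^{-j^2/g_0},
\label{tail}
\end{equation}
where $u$ is the large root and the relative corrections are of order $1/u$. The
leading exponent $-g_0\ln^2(t/t_H)$ is that of Refs.~\cite{muz,mirlin}.
Equation~(\ref{tail}) also fixes the prefactor, at any conductance. One has
$\Theta\simeq g_0/2$ for weakly localized waves and
$\Theta\simeq\frac12e^{-L/4\xi}$ for strongly localized ones. In terms of the
leakage function of Ref.~\cite{svt}, defined by
$I_T(t)=\int_0^\infty\dd\alpha\,e^{-\alpha t}P_T(\alpha)$, this slow decay means
that there is weight at arbitrarily small rates $\alpha$, with no threshold.

We now turn to reflection, which needs only the scalar sector. The excited
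states of $H_0$ are $F=rf(x)\tilde f(y)$, with eigenvalues
$\varepsilon=\varepsilon_x+\varepsilon_y$. Here $f$ and $\tilde f$ now denote the
spheroidal functions of Ref.~\cite{ios},
\[
(p_xf')'=(\kappa x-\varepsilon_x)f,\qquad
(p_y\tilde f')'=(\kappa y+\varepsilon_y)\tilde f,\qquad f(1)=\tilde f(1)=1 .
\]
The zero mode, equal to one at the corner, is \cite{so}
\[
Y=\zeta_y\mathrm I_1(\zeta_y)\mathrm K_0(\zeta_x)
+\zeta_x\mathrm K_1(\zeta_x)\mathrm I_0(\zeta_y),\qquad
\zeta_\lambda=2\sqrt{\kappa(\lambda+1)} .
\]
The difference $\Phi-Y$ vanishes at the corner and can be expanded in the states
$F$. Apply Eq.~(\ref{parts}) to $\langle\dd Y,\dd F\rangle$, which also equals
$-\kappa\langle rY,F\rangle$ because $H_0Y=0$. The result is
$\langle Y,F\rangle=2/\varepsilon$. For ideal leads $\langle\Phi,F\rangle\to0$,
$\langle\dd\Phi,\dd F\rangle\to-2$ and
$\langle\dd\Phi,\dd Y\rangle\to-2\partial_xY(1,1)$. Equation~(\ref{TR}) then gives
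the exact expression
\begin{equation}
N-R(\kappa)=4\kappa\,(\mathrm I_0\mathrm K_0+\mathrm I_1\mathrm K_1)
+\sum_{\varepsilon_x,\varepsilon_y}
\frac{4\,e^{-\varepsilon L/\xi}}
{\varepsilon\int f^2\,\dd x\int\tilde f^2\,\dd y},
\label{R}
\end{equation}
with the Bessel functions taken at $\sqrt{8\kappa}$. The first term describes the
semi-infinite guide. Its limits $\sqrt{2\kappa}$ and $-2\kappa\ln\kappa$ reproduce
the crossover from $1/t^{3/2}$ to $1/t^2$ found in Ref.~\cite{titov}. The series
accounts for the finite length. Repeating the steps that led to
Eq.~(\ref{mellin}) for $\partial R/\partial s$, and integrating from $s=0$,
replaces the rational factor by $1/(\nu^2-j^2)$. The reflected pulse therefore
ends with the same tail~(\ref{tail}), including the prefactor.

The basis~(\ref{v}) also gives the dynamic diffusion constant of the infinite
guide, the quantity that self-consistent theory sets out to approximate. The
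intensity at a distance $z$ from a source is obtained by inserting an
off-diagonal block of $Q$ at each point \cite{el}. This block corresponds to the
form $\dd r$, so the intensity is proportional to
$\langle Y\dd r,e^{-|z|H_1/\xi}\,Y\dd r\rangle$. Applying $\dd$ to $H_0Y=0$ gives
$H_1\dd Y=-\kappa Y\dd r$. Equation~(\ref{parts}) with $F=Y^2$ and $v=\dd r$, for
which $\cD^\dagger v=0$, then gives $\langle\dd Y,H_1\dd Y\rangle=\kappa$. If
$D(\Omega)$ is defined by equating the second moment of the intensity profile to
$2D(\Omega)/(-i\Omega)$, these two relations yield
\begin{equation}
\frac{D(\Omega)}{D_B}=2\langle\dd Y,H_1^{-1}\dd Y\rangle
=\sum_{(E,\eta)}\frac{2\,O[Y]^2}
{E\,(\mathcal N\tilde{\mathcal W}+\mathcal W\tilde{\mathcal N})}.
\label{Dom}
\end{equation}

To summarize, the transport sector of the quasi-1D $\sigma$-model of unitary
symmetry separates at finite frequency. The average transmission of a pulse is
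thereby reduced to ordinary differential equations, for every length and
without any restriction on time. Their eigenvalues, like those of spheroidal
functions, are not given in closed form. Our solution applies to systems such as
magneto-optical waveguides and wires in a magnetic field. It does not cover
time-reversal-invariant waves, which were the subject of
Refs.~\cite{chabanov,zhang,svt}. That case has three radial coordinates, and
whether it admits a similar reduction remains open.

\end{document}
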